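\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Bl}{{\mathbb B}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\pd}{\partial}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tN}{\widetilde N_*}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
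\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Layer potentials are singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the layer potentials of every divergence form system with bounded, accretive and $t$-independent coefficients are principal value singular integrals. Their kernels come from a fundamental solution, the classical jump relations hold almost everywhere, and the maximal truncations are $L_2$ bounded. No local boundedness of solutions is assumed. We also find the exact range of $p$ for which the gradient of the single layer potential is $L_p$ bounded. This range is open and depends only on the tangential block of the coefficients, and Moser's estimate turns out to be equivalent to the weak type $(1,1)$ bound. The main tool holds for arbitrary measurable coefficients: at almost every point, all solutions satisfy a Lipschitz estimate at all small scales, with a constant of optimal integrability.
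\end{abstract}

\maketitle

\section{Introduction}

We study layer potentials for second order systems
$$
\divv A\nabla u=0
$$
for $\C^m$-valued functions $u$ of $\bx=(t,x)\in\R^{1+n}$, where $n,m\ge1$. Vectors are split into normal and tangential parts, $f=[f_\no,f_\ta]^t$. The coefficients $A=A(x)\in L_\infty(\R^n;\mL(\C^{m(1+n)}))$ do not depend on $t$, and are accretive: for some $\kappa>0$,
\begin{equation}\label{eq:accr}
\re\int_{\R^n}(Af,f)\,dx\ge\kappa\|f\|_2^2\qquad\text{for all }f\in\mH:=\{f\in L_2:\curl_\ta f_\ta=0\}.
\end{equation}
A weak solution in $W^1_{2,\loc}$ is called an $A$-solution. We write $\nabla_Au=[(A\nabla u)_\no,\nabla_\ta u]^t$ for the conormal gradient, and $Nf=[-f_\no,f_\ta]^t$.

Suppose that there are $m\times m$ fundamental solutions, $\divv A\nabla\Gamma_\bx=\delta_\bx I=\divv A^*\nabla\Gamma^*_\bx$, and form the kernels
\begin{equation}\label{eq:kernels}
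k^0(t,x,y):=\big(\nabla_{A^*}\Gamma^*_{(t,x)}(0,y)\big)^*N,\qquad k^1(t,x,y):=\nabla_A\Gamma_{(0,y)}(t,x).
\end{equation}
Integrating a normal field $[h,0]^t$ against $k^0$ gives the double layer potential of $h$. Integrating $h$ against $k^1$ gives the conormal gradient of its single layer potential. On the other hand, the system gives rise to first order operators $DB$ and $BD$ on $\R^n$, recalled in Section~\ref{sec:fc}, whose functional calculus defines $L_2$ bounded operators
\begin{equation}\label{eq:T}
T^0_th:=(b_t(BD)h)_\no,\qquad T^1_th:=b_t(DB)[h,0]^t,\qquad t\ne0.
\end{equation}
Here $b_t(z)=\sgn(t)e^{-tz}$ if $t\re z>0$, and $b_t(z)=0$ otherwise. The function $h$ is $\C^{m(1+n)}$-valued for $T^0_t$ and $\C^m$-valued for $T^1_t$.

Ros\'en \cite{R} linked the two constructions. He assumed that $A$-solutions are continuous and satisfy Moser's local boundedness estimate. He then constructed $\Gamma^*$, with
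\begin{equation}\label{eq:rosen}
\int_{|y-x|>R}|\nabla\Gamma^*_{(t,x)}(s,y)|^2\,dy\lesssim(R+|s-t|)^{-n},
\end{equation}
and identified the double layer potential with $T^0_t[h,0]^t$. With the same hypothesis on $A^*$, he identified $T^1_t$ in the same way. For general systems, \eqref{eq:T} has since served as a substitute for integral formulas. The closest other results are the following.

\begin{itemize}
\item[(S)] Under De Giorgi--Nash estimates, layer potentials are treated by singular integral methods in \cite{AAAHK,HMM}. The boundary operators there are defined by letting $t\to0$. Principal values are available for more regular coefficients; see \cite{MMPT} and the references there.

\item[(F)] Auscher and Stahlhut \cite{AS} proved, without kernels, that $T^1_t$ is $L_p$ bounded in an interval containing the $p>1$ with $\frac{2n}{n+2}-\epsilon<p<2+\epsilon$. The interval reaches down to $1$ if $A^*_{\ta\ta}$ satisfies De Giorgi--Nash estimates. For block diagonal $A$, optimal ranges were found by Auscher \cite{Au} and by Auscher and Egert \cite{AE}.

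\item[(G)] By De Giorgi's example, a system need not have a fundamental solution at a given pole. Conlon, Giunti and Otto \cite{CGO} showed that one exists at almost every pole, with estimates that are averaged over the pole; see also Barton \cite{Ba}. Giunti and Otto \cite{GO} showed that the exceptional poles have capacity zero.
\end{itemize}

We remove the hypothesis from Ros\'en's theorem, and show that the resulting integrals behave at the boundary as they do for the Laplace equation. To state this, let $\|F\|_{p,E}:=(|E|^{-1}\int_E|F|^p)^{1/p}$. Write $\Bl$ for balls in the ambient space and $\Delta$ for balls in $\R^n$, and put $\nabla^0u=u$ and $\nabla^1u=\nabla u$. For $i=0,1$, let $K^i_\rho(\bx)=K^i_{A,\rho}(\bx)\in[1,\infty]$ be the least $K$ such that
\begin{equation}\label{eq:K}
\|\nabla^iu\|_{2,\Bl(\bx,r)}\le K\|\nabla^iu\|_{2,\Bl(\bx,R)}
\end{equation}
for all $0<r\le R\le\rho$ and all $A$-solutions $u$ in $\Bl(\bx,R)$. These are the Moser and Lipschitz constants at the single point $\bx$. For $t$-independent $A$ they depend only on $x$.

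\begin{thm}\label{thm:1}
Let $A$ be bounded, $t$-independent and accretive. For almost every $x\in\R^n$ and all $t\in\R$, there are fundamental solutions $\Gamma_{(t,x)},\Gamma^*_{(t,x)}\in W^1_{1,\loc}(\R^{1+n})$ such that the following holds for $i=0,1$ and all $h\in L_2(\R^n)$.
\begin{itemize}
\item[(i)] We have $\|K^i_{A,\rho}\|_{2,\Delta}\lesssim1$ for all balls $\Delta$ of radius $\rho$, and
\begin{equation}\label{eq:gamma}
\int_{|y-x|>R}|\nabla\Gamma^*_{(t,x)}(s,y)|^2\,dy\lesssim K^0_{A,\rho}(x)^2\rho^{-n},\qquad\rho=R+|s-t|,
\end{equation}
for $R\ge0$ and $s\in\R$. For almost every $y$ and all $s$, with $\rho=|(t,x)-(s,y)|$,
\begin{equation}\label{eq:pointwise}
|\nabla\Gamma^*_{(t,x)}(s,y)|\lesssim K^0_{A,\rho}(x)\,K^1_{A^*,\rho}(y)\,\rho^{-n}.
\end{equation}
The same holds for $\Gamma$, with $A$ and $A^*$ interchanged.
\item[(ii)] For $t\ne0$ and almost every $x$, we have $T^i_th(x)=\int_{\R^n}k^i(t,x,y)h(y)\,dy$.
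\item[(iii)] Let $J^0h=h_\no$ and $J^1h=[h,0]^t$. For almost every $x$, the limits below exist and
$$
\lim_{t\to0^\pm}\int_{\R^n}k^i(t,x,y)h(y)\,dy=\pm\tfrac12J^ih(x)+\lim_{\epsilon\to0}\int_{|y-x|>\epsilon}k^i(0,x,y)h(y)\,dy.
$$
\item[(iv)] The maximal truncation
$$
T^i_*h(x):=\sup_{t\in\R,\ \epsilon>0}\Big|\int_{|y-x|>\epsilon}k^i(t,x,y)h(y)\,dy\Big|
$$
satisfies $\|T^i_*h\|_2\lesssim\|h\|_2$.
\end{itemize}
The implicit constants depend only on $n$, $m$, $\|A\|_\infty$ and $\kappa$.
\end{thm}

Under Ros\'en's hypothesis $K^0$ is bounded, and \eqref{eq:gamma} is \eqref{eq:rosen}. As far as we know, (iii) and (iv) are new even for real symmetric equations.

To describe the $L_p$ theory, let $p_i(A)$ be the supremum of those $p\in[2,\infty)$ for which
\begin{equation}\label{eq:RH}
\|\nabla^iu\|_{p,\Bl}\le C\|\nabla^iu\|_{2,2\Bl}
\end{equation}
holds uniformly for all balls $\Bl$ and all $A$-solutions in $2\Bl$. Moser's estimate is \eqref{eq:RH} with $i=0$ and $p=\infty$. The numbers $p_i(A_{\ta\ta})$ are defined in the same way for the system $\divv_\ta A_{\ta\ta}\nabla_\ta u=0$ on $\R^n$. Primes on exponents denote H\"older conjugates.

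\begin{thm}\label{thm:2}
Let $A$ be as in Theorem~\ref{thm:1}, let $i\in\{0,1\}$ and let $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\|T^i_th\|_p\lesssim\|h\|_p$ for $h\in L_2\cap L_p$, uniformly in $t\ne0$.
\item[(b)] $T^i_*$ is bounded on $L_p$.
\item[(c)] $p_{1-i}(A^*_{\ta\ta})'<p<p_i(A_{\ta\ta})$.
\end{itemize}
When they hold, Theorem~\ref{thm:1}(iii) extends to $h\in L_p$. Moreover, $T^1_*$ is of weak type $(1,1)$ if and only if $A^*$-solutions satisfy Moser's estimate.
\end{thm}

We list some consequences and limitations.
\begin{itemize}
\item The Meyers and Sobolev inequalities on $\R^n$ give $p_1(A_{\ta\ta})>2$. They also give $p_0(A_{\ta\ta})>\frac{2n}{n-2}$ if $n\ge3$, and $p_0(A_{\ta\ta})=\infty$ if $n\le2$. Thus (c) contains the general range quoted in (F).
\item The double layer potential at the boundary is always $\frac12I$ plus a principal value integral. It is $L_p$ bounded in the range (c) with $i=0$. This range is exact for $T^0$, but we do not claim that it is exact for the restriction of $T^0$ to normal fields.
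\item Take $A=\operatorname{diag}(I,a)$ and $L=-\divv_\ta a\nabla_\ta$. Then $\sgn(DB)[h,0]^t=[0,-\nabla_\ta L^{-1/2}h]^t$. So the Riesz transform in the Kato square root problem is the principal value integral with kernel $-2\nabla_\ta\Gamma_{(0,y)}(0,x)$.
\item We prove nothing about invertibility. The $L_p$ Neumann problem can fail for every $1<p<\infty$, even for real equations \cite{Mo}.
\end{itemize}

Both theorems rest on a result that does not need $t$-independence. We therefore state it in $\R^d$.

\begin{thm}\label{thm:3}
Let $d\ge2$, and let $A\in L_\infty(\R^d;\mL(\C^{md}))$ satisfy G\aa rding's inequality $\re\int(A\nabla\phi,\nabla\phi)\ge\kappa\|\nabla\phi\|_2^2$ for $\phi\in C_0^\infty$. Let $i\in\{0,1\}$ and $2\le p<\infty$. Then
$$
\sup_{\bx\in\R^d,\ \rho>0}\|K^i_\rho\|_{p,\Bl(\bx,\rho)}<\infty\qquad\text{if and only if}\qquad p<p_i(A).
$$
For some $p>2$ depending only on $d,m,\|A\|_\infty,\kappa$, the supremum is bounded in terms of these quantities.
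\end{thm}

Thus taking the supremum over all solutions and all scales costs no integrability. A supremum over all solutions at one scale is controlled by a Hilbert--Schmidt argument, much as in \cite{CGO,GO}. The new point is the supremum over scales. We show that any measurable system behaves like a homogenized one at all but a Carleson family of locations and scales. Several tools come from homogenization: subadditive energies for gradient--flux pairs \cite{ASm,AM}, the div--curl argument of Murat and Tartar, the compactness method of Avellaneda and Lin \cite{AL}, and excess decay relative to correctors \cite{GNO}. Coarse-graining is used for a different deterministic purpose in \cite{AADKM}. Our stopping time resembles the one in the solution of the Kato problem \cite{AHLMT}.

Section~\ref{sec:fc} collects what we need about \eqref{eq:T}, and Section~\ref{sec:lip} contains the proof of Theorem~\ref{thm:3}. Theorem~\ref{thm:1} is proved in Sections~\ref{sec:fund}--\ref{sec:pv}, and Theorem~\ref{thm:2} in Section~\ref{sec:range}. Throughout, $M$ is the Hardy--Littlewood maximal operator, $M_rf=M(|f|^r)^{1/r}$, and $\ell(Q)$ is the side length of a cube $Q$.

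\section{Functional calculus and layer potentials}\label{sec:fc}

Let $A$ be as in Theorem~\ref{thm:1}. By \eqref{eq:accr}, $A$ satisfies G\aa rding's inequality on $\R^{1+n}$, so does $A_{\ta\ta}$ on $\R^n$, and $\re A_{\no\no}\ge\kappa$ almost everywhere. In particular $|\nabla_Au|\approx|\nabla u|$. Put
$$
D=\begin{bmatrix}0&\divv_\ta\\-\nabla_\ta&0\end{bmatrix},\qquad
B=\begin{bmatrix}A_{\no\no}^{-1}&-A_{\no\no}^{-1}A_{\no\ta}\\A_{\ta\no}A_{\no\no}^{-1}&A_{\ta\ta}-A_{\ta\no}A_{\no\no}^{-1}A_{\no\ta}\end{bmatrix},
$$
so that
\begin{equation}\label{eq:algebra}
A[(Bf)_\no,f_\ta]^t=[f_\no,(Bf)_\ta]^t.
\end{equation}
We use the following facts from \cite{AKM,AAM,AA}; see also \cite[Sec.~2]{R}.

The matrix $B$ is accretive on $\mH$, and the matrix associated with $A^*$ is $NB^*N$. Each of the operators $\Lambda=DB$ and $\Lambda=BD$ is bisectorial, and has a bounded holomorphic functional calculus on the closure of its range. For $DB$ this closure is $\mH$. The null space of $BD$ is that of $D$, and consists of tangential fields. We let $b_t(\Lambda)$ vanish on the null space. The strong limits $b_{0\pm}(\Lambda)$ exist, and their difference is the projection onto the closure of the range. Finally, for $F(t,\cdot)=b_t(\Lambda)f$,
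\begin{equation}\label{eq:NT}
\sup_t\|F(t,\cdot)\|_2+\|\tN F\|_2\lesssim\|f\|_2,\qquad\text{where }\tN F(x):=\sup_{t\ne0}\|F\|_{2,\Bl((t,x),|t|/2)}.
\end{equation}
All bounds depend only on $n,m,\|A\|_\infty,\kappa$. Fubini's theorem gives
\begin{equation}\label{eq:solid}
\sup_{R>0}\|F\|_{1,\Bl((0,x),R)}\lesssim M(\tN F)(x).
\end{equation}

We write $T^ih$ for the function $(t,x)\mapsto T^i_th(x)$, and add a subscript to show the coefficients when needed.

\begin{defn}
A \emph{$0$-field} is an $A$-solution. A \emph{$1$-field} is the conormal gradient of an $A$-solution.
\end{defn}

\begin{lem}\label{lem:fields}
The following holds for $h,v\in L_2$.
\begin{itemize}
\item[(i)] $T^1h=\nabla_Aw$, where $w\in W^1_{2,\loc}(\R^{1+n})$ and $\divv A\nabla w=\delta_{t=0}\otimes h$.
\item[(ii)] If $v\in C_0^\infty$, then $\nabla_AT^0v=-b_t(DB)Dv$ for $t\ne0$.
\item[(iii)] $T^i_{0+}h-T^i_{0-}h=J^ih$, and $T^ih$ is an $i$-field outside $\{0\}\times\supp h$.
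\item[(iv)] $(T^0_{A,t}v,h)=(Nv,T^1_{A^*,-t}h)$.
\end{itemize}
\end{lem}

\begin{proof}
The jump formula in (iii) holds because normal fields belong to $\mH$ and null vectors of $BD$ are tangential. Hence $f=T^1h$ satisfies $\pd_tf+DBf=\delta_{t=0}\otimes[h,0]^t$ and $\curl_\ta f_\ta=0$. The tangential row shows that $[(Bf)_\no,f_\ta]^t$ is a gradient $\nabla w$. The normal row and \eqref{eq:algebra} then give (i), and with it (iii) for $i=1$.

For (ii), let $V=b_t(BD)v$ and $f=-DV=-b_t(DB)Dv$. Then $\nabla_\ta V_\no=f_\ta$ and $\pd_tV_\no=(Bf)_\no$, so $f=\nabla_AV_\no$. Since $\pd_tf+DBf=0$, the function $V_\no$ is a solution for $t\ne0$. The jumps $v_\no$ of $V_\no$ and $-Dv$ of $f$ vanish outside $\supp v$, so $V_\no$ is a solution there across $t=0$. Approximation and Caccioppoli's inequality extend this to $v\in L_2$.

Finally, $DN=-ND$ and $b_t(-z)=-b_{-t}(z)$ give $b_t(BD)^*=-Nb_{-t}(DNB^*N)N$. This implies (iv).
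\end{proof}

The next lemma is a form of the known convergence of Whitney averages \cite{AS}.

\begin{lem}\label{lem:avg}
For almost every $x$, the average of $|T^ih-T^i_{0\pm}h(x)|$ over $\Bl((0,x),R)\cap\{\pm t>0\}$ tends to $0$ as $R\to0$.
\end{lem}

\begin{proof}
We prove this for $F_t=b_t(\Lambda)f$. By \eqref{eq:NT} and \eqref{eq:solid} we may take $f$ in the domain of $\Lambda$. Then $\|F_t-F_{0\pm}\|_2\lesssim|t|$ for $\pm t>0$. So the average of $|F_t(y)-F_{0\pm}(y)|^2$ over the half ball with $R=2^{-k}$ has $x$-integral $O(4^{-k})$, and tends to $0$ almost everywhere. Lebesgue's differentiation theorem for $F_{0\pm}$ completes the proof.
\end{proof}

\begin{lem}\label{lem:strong}
Let $A_k$ be uniformly bounded and accretive, with $A_k\to A_0$ locally in measure. Then $T^i_{A_k,t}\to T^i_{A_0,t}$ strongly for each $t\ne0$.
\end{lem}

\begin{proof}
We have $B_k\to B_0$ strongly, and
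\begin{align*}
(\lambda-B_kD)^{-1}-(\lambda-B_0D)^{-1}&=(\lambda-B_kD)^{-1}(B_k-B_0)D(\lambda-B_0D)^{-1},\\
(\lambda-DB_k)^{-1}-(\lambda-DB_0)^{-1}&=D(\lambda-B_kD)^{-1}(B_k-B_0)(\lambda-DB_0)^{-1}.
\end{align*}
By accretivity $D(\lambda-B_kD)^{-1}$ is uniformly bounded, so the resolvents converge strongly. Hence $\psi(\Lambda_k)\to\psi(\Lambda_0)$ strongly whenever $\psi$ has power decay at $0$ and $\infty$. Apply this to $\psi$ and $b_t\psi$, and use the uniform bound on $b_t(\Lambda_k)$. We get $b_t(\Lambda_k)\to b_t(\Lambda_0)$ on the range of $\psi(\Lambda_0)$, and so on the closure of the range of $\Lambda_0$. For $DB$ this space contains the normal fields. For $BD$ it is complemented by the null space of $D$, where all the operators vanish.
\end{proof}

\section{Lipschitz estimates for general coefficients}\label{sec:lip}

In this section $A$ is as in Theorem~\ref{thm:3}. Solutions satisfy the inequalities of Caccioppoli and Meyers, so $p_1(A)>2$ with uniform constants, and $p_0(A)\ge p_1(A)$ by Poincar\'e's inequality. By Gehring's lemma, \eqref{eq:RH} holds for a finite $p\ge2$ if and only if $p<p_i(A)$. See \cite[Ch.~V]{Gi}. Weak reverse H\"older inequalities also improve downwards \cite{IN}, which gives
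\begin{equation}\label{eq:half}
\|\nabla^iu\|_{2,\Bl}\lesssim\|\nabla^iu\|_{1/2,2\Bl}.
\end{equation}
By covering, the dilation factor $2$ in these estimates can be replaced by any other number larger than $1$.

The function $K^i_\rho$ is lower semicontinuous and increases with $\rho$, and
\begin{equation}\label{eq:Kbasic}
K^i_{2\rho}\le2^{d/2}K^i_\rho,\qquad K^0_\rho\lesssim K^1_\rho.
\end{equation}
For the last estimate, sum Poincar\'e's inequality over the balls $\Bl(\bx,2^{-k}R)$, $k\ge1$, and apply Caccioppoli's inequality on the largest one.

It is convenient to double the system. On $\C^\nu=\C^{md}\times\C^{md}$, where $\nu=2md$, let
$$
\bA=\begin{bmatrix}A&\kappa I\\0&A^*\end{bmatrix}.
$$
It satisfies G\aa rding's inequality with constant $\kappa/2$. If $u$ is an $A$-solution, then $(u,0)$ is an $\bA$-solution. If $(u,w)$ is an $\bA$-solution, then $(w,u)$ is an $\bA^*$-solution. By a \emph{frame} we mean a matrix function $U$ with $\nu$ columns, all of which are $\bA$-solutions. Thus $\nabla U$ is a $\nu\times\nu$ matrix.

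\begin{lem}\label{lem:corona}
Each cube $Q_0$ has a family $\mF\ni Q_0$ of dyadic subcubes with $\sum_{S\in\mF}|S|\lesssim|Q_0|$, and frames $U_S$ in $S\in\mF$ with $\|\nabla U_S\|_{2,S}\lesssim1$, such that
$$
\|\nabla U_Sz\|_{2,Q}\gtrsim|z|,\qquad z\in\C^\nu,
$$
whenever $Q\subset Q_0$ is dyadic and $S$ is the smallest cube in $\mF$ containing $Q$.
\end{lem}

\begin{proof}
For a $\C^\nu$-valued function $Z=(F,G)$, put $\mE Z=G-AF$. Let $V(Q)$ consist of the pairs $(\nabla\phi,G)\in L_2(Q)$ with $\phi\in W^1_{2,0}(Q)$ and $G\perp\nabla W^1_2(Q)$, extended by zero. These pairs have mean zero, and $V(Q')\subset V(Q)$ if $Q'\subset Q$. On $V(Q)$,
$$
\kappa\|F\|_2^2\le\re(AF,F)=-\re(\mE Z,F),
$$
so $\|Z\|_2\approx\|\mE Z\|_2$ there. For $z\in\C^\nu$, let $W_Qz$ be the $W\in V(Q)$ that minimizes $\|\mE(z+W)\|_{L_2(Q)}$. Then $\mE W_Qz$ is the orthogonal projection of $-1_{Q_0}\mE z$ onto $\mE V(Q)$. Using Hilbert--Schmidt norms of matrices, we have
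$$
g(Q):=\int|\mE W_Q|^2\lesssim|Q|.
$$

Write $z+W_Qz=(\nabla u,G)$. Minimality in the second component shows that $G-A\nabla u=\kappa\nabla w$ for some $w\in W^1_2(Q)$. Minimality in the first shows that $\divv A^*\nabla w=0$. Since $\divv G=0$ in $Q$, the pair $U_Qz:=(u,w)$, normalized to have mean zero, is an $\bA$-solution. This defines a frame with
\begin{equation}\label{eq:frame}
|\nabla U_Qz|\approx|z+W_Qz|,\qquad\|\nabla U_Q\|_{2,Q}\lesssim1.
\end{equation}

Given $S$, let its children be the maximal dyadic cubes $S_j\subset S$ on which the mean of $W_S$ has norm larger than $1/2$. They are proper subcubes, since $W_S$ has mean zero. The spaces $\mE V(S_j)$ are mutually orthogonal subspaces of $\mE V(S)$, and $W_{S_j}$ has mean zero on $S_j$. Therefore
$$
\frac14\sum_j|S_j|\le\int\Big|W_S-\sum_jW_{S_j}\Big|^2\lesssim\int\Big|\mE\Big(W_S-\sum_jW_{S_j}\Big)\Big|^2=g(S)-\sum_jg(S_j).
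$$
Let $\mF$ consist of $Q_0$ and all its descendants. The right hand sides telescope, so $\sum_{S\in\mF}|S|\lesssim|Q_0|+g(Q_0)\lesssim|Q_0|$. If $Q$ and $S$ are as in the statement, the mean of $z+W_Sz$ over $Q$ has length at least $|z|/2$. Now use \eqref{eq:frame}.
\end{proof}

We measure the weak distance from a function $F$ to the constants by
$$
\beta(F,\Bl(\bx,r)):=\sup_\psi\Big|\int F(\bx+r\by)\otimes\nabla\psi(\by)\,d\by\Big|,
$$
where $\psi\in C_0^\infty(\Bl(0,1))$ and $\|\psi\|_{W^2_2}\le1$. Let $\Theta_r$ be the Fourier multiplier with symbol $r\xi/(1+r^2|\xi|^2)$. Integration by parts gives $\beta(F,\Bl(\bx,r))\lesssim\|\Theta_rF\|_{2,\Bl(\bx,r)}$. So by Plancherel's theorem,
\begin{equation}\label{eq:beta}
\int_{\R^d}\sum_k\beta(F,\Bl(\bx,2^{-k}))^2\,d\bx\lesssim\|F\|_2^2.
\end{equation}

\begin{lem}\label{lem:step}
For each $\mu\ge1$ there are $\delta>0$, $\theta\in\{2^{-k}:k\ge2\}$ and $C<\infty$, depending only on $\mu,d,m,\|A\|_\infty,\kappa$, with the following property. Let $U$ be a frame in a ball $\Bl$ such that
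$$
\|\nabla U\|_{2,\Bl}\le\mu,\qquad\|\nabla Uz\|_{2,\frac12\Bl}\ge|z|/\mu\ \text{ for all }z,\qquad\beta((\nabla U,\bA\nabla U),\Bl)\le\delta.
$$
Then for every $\bA$-solution $u$ in $\Bl$ there is $z\in\C^\nu$ with
$$
|z|\le C\|\nabla u\|_{2,\Bl},\qquad\|\nabla(u-Uz)\|_{2,\theta\Bl}\le\tfrac12\|\nabla u\|_{2,\Bl}.
$$
\end{lem}

\begin{proof}
Take $\Bl=\Bl(0,1)$. Let $\bA_k,U_k$ satisfy the hypotheses with $\delta=1/k$, and let $u_k$ be $\bA_k$-solutions with $\|\nabla u_k\|_{2,\Bl}=1$. We may assume that $U_k$ and $u_k$ have mean zero. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C$ depending only on the listed quantities. In this proof, implicit constants may depend on $\mu$.

Along a subsequence, $u_k\rightharpoonup u$ in $W^1_2(\Bl)$, and $\nabla U_k\rightharpoonup P$ and $\bA_k\nabla U_k\rightharpoonup P'$ in $L_2(\Bl)$. The matrices $P$ and $P'$ are constant, because $\beta\to0$. Let $l_\xi$ be the linear function with gradient $\xi$. Then $U_kz\to l_{Pz}$ in $L_2(\Bl)$, so Caccioppoli's inequality gives $|z|\lesssim|Pz|$. Put $\bar A=P'P^{-1}$, which satisfies $|\bar A|\lesssim1$.

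For $v\in C_0^\infty(\Bl)$, define $v_k=v+\chi_k\nabla v$, where $\chi_k\xi=U_kP^{-1}\xi-l_\xi$. Then $v_k\rightharpoonup v$ in $W^1_{2,0}(\Bl)$, and $\nabla v_k-\nabla U_kP^{-1}\nabla v\to0$ in $L_2$. The columns of $\bA_k\nabla U_kP^{-1}$ are divergence free and converge weakly to those of $\bar A$. Integration by parts and Rellich's theorem therefore give
$$
\int(\bA_k\nabla v_k,\nabla\phi_k)\to\int(\bar A\nabla v,\nabla\phi)\qquad\text{whenever }\phi_k\rightharpoonup\phi\text{ in }W^1_2(\Bl).
$$
The choice $\phi_k=v_k$ shows that $\bar A$ satisfies G\aa rding's inequality with constant $\kappa/2$. Next let $\phi_k$ be $u_k$ with its two halves interchanged. Then the left hand side vanishes, so $\phi$ solves the constant coefficient elliptic system $\divv\bar A^*\nabla\phi=0$. Hence $u$ is smooth, with $|\nabla u|+|\nabla^2u|\lesssim1$ in $\frac12\Bl$.

Put $z=P^{-1}\nabla u(0)$, so that $|z|\lesssim1$. The solutions $u_k-U_kz-u(0)$ converge in $L_2(\Bl)$ to $u-u(0)-l_{\nabla u(0)}$, which is $O(\theta^2)$ in $2\theta\Bl$. By Caccioppoli's inequality, $\limsup_k\|\nabla(u_k-U_kz)\|_{2,\theta\Bl}\lesssim\theta$. We choose $\theta$ so that this is less than $1/2$.
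\end{proof}

\begin{prop}\label{prop:big}
For each $\eta>0$ there is $\lambda=\lambda(\eta,d,m,\|A\|_\infty,\kappa)$ such that every cube $Q_0$ satisfies $|\{\bx\in Q_0:K^1_{\ell(Q_0)}(\bx)>\lambda\}|\le\eta|Q_0|$.
\end{prop}

\begin{proof}
Assume that $\ell(Q_0)=1$, and write $\Bl_k=\Bl(\bx,2^{-k})$. Take $\mF$ from Lemma~\ref{lem:corona}, and put $Y_S=1_S(\nabla U_S,\bA\nabla U_S)$. Let $\mu$ be large. Discard $\bx\in Q_0$ if it lies in more than $\mu$ cubes of $\mF$, or if some $S\in\mF$ containing $\bx$ satisfies
$$
\dist(\bx,\pd S)<\ell(S)/\mu,\qquad M_2Y_S(\bx)>\mu,\qquad\text{or}\qquad\sum_k\beta(Y_S,\Bl_k)^2>\mu.
$$
By \eqref{eq:beta} and the weak type bound for $M$, the discarded set has measure $\lesssim\mu^{-1}\sum_S|S|\lesssim\mu^{-1}$. Fix $\mu$ so that this measure is at most $\eta$, and take $\delta,\theta,C$ from Lemma~\ref{lem:step}.

Let $\bx$ be one of the remaining points. For $k\ge0$, let $Q_k\ni\bx$ be dyadic with side $2^{-k-k_0}$, where $k_0=k_0(d)$ ensures that $Q_k\subset\frac12\Bl_k$. Let $S_k$ be the smallest cube in $\mF$ containing $Q_k$. Call $k$ \emph{good} if $\Bl_k\subset S_k$ and $\beta(Y_{S_k},\Bl_k)\le\delta$. The decreasing sequence $S_k$ takes at most $\mu$ values. For each value, at most $k_0+1+\log_2\mu+\mu\delta^{-2}$ indices fail to be good. Hence the integers $k\ge0$ split into a bounded number of intervals, each of which is either a single index or consists of good indices with a common $S_k=S$.

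Consider an interval of the second kind. If $\mu$ was taken large enough, Lemma~\ref{lem:step} applies to $U_S$ in each of the corresponding balls. Let $u_0$ be an $\bA$-solution in one of them, $\Bl_k$, with $\|\nabla u_0\|_{2,\Bl_k}=1$. As long as we stay in the interval, the lemma produces $u_{j+1}=u_j-U_Sz_j$ with $\|\nabla u_j\|_{2,\theta^j\Bl_k}\le2^{-j}$ and $|z_j|\le C2^{-j}$. Since $M_2Y_S(\bx)\le\mu$, it follows that
$$
\|\nabla u_0\|_{2,\theta^j\Bl_k}\le1+2C\mu.
$$
So \eqref{eq:K} holds, with $i=1$ and a bounded constant, between any two radii belonging to one interval. Passing from one interval to the next costs a factor $2^{d/2}$. The product of these boundedly many constants bounds $K^1_1(\bx)$.
\end{proof}

Let $\widetilde K^i_\rho(\bx)$ be the least constant in \eqref{eq:K} when $R=\rho$ is fixed.

\begin{lem}\label{lem:single}
If $2<p<p_i(A)$, then $\|\widetilde K^i_\rho\|_{p,\Bl(\bx_0,\rho/8)}\lesssim1$.
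\end{lem}

\begin{proof}
Take $\rho=1$, and write $\Bl^r=\Bl(\bx_0,r)$. Let $\mX_r\subset L_2(\Bl^r)$ be the closed subspace of functions $\nabla^iu$ with $u$ an $A$-solution. For $r<R$, the restriction map $\mX_R\to\mX_r$ factors through an embedding $W^1_2\to L_2$ on a ball, by the inequalities of Caccioppoli and Poincar\'e. Its singular values are therefore $O(j^{-1/d})$. Composing $d$ such maps shows that $\mX_{1/2}\to\mX_{1/3}$ is Hilbert--Schmidt.

Let $F_j$ be an orthonormal basis of $\mX_{1/2}$, and put $\Phi=(\sum|F_j|^2)^{1/2}$. We have just shown that $\|\Phi\|_{2,\Bl^{1/3}}\lesssim1$. Apply \eqref{eq:RH} to finite sums $\sum\pm F_j$ with random signs, and use the Khintchine--Kahane inequality. This gives $\|\Phi\|_{p,\Bl^{1/4}}\lesssim1$. Every $F\in\mX_{1/2}$ satisfies $|F|\le\Phi\|F\|_{\mX_{1/2}}$ almost everywhere. Hence $\widetilde K^i_1\lesssim1+M_2(\Phi1_{\Bl^{1/4}})$ on $\Bl^{1/8}$, and the maximal theorem finishes the proof.
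\end{proof}

We shall twice use the following Calder\'on--Zygmund selection. Let $E\subset Q\subset\R^d$ with $|E|\le2^{-d-2}|Q|$, and let $Q_j\subset Q$ be the maximal dyadic cubes with $|E\cap Q_j|>2^{-d-1}|Q_j|$. Then the $Q_j$ cover $E$ up to a null set, each of them meets $Q\setminus E$, and $\sum|Q_j|\le|Q|/2$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If the supremum is finite, Lebesgue's differentiation theorem gives \eqref{eq:RH}, so $p<p_i(A)$.

Conversely, it suffices to treat $2<p<p_i(A)$. Let $Q$ be a cube of side $\ell$. By Proposition~\ref{prop:big} and \eqref{eq:Kbasic}, we can apply the selection to $E=\{\bx\in Q:K^i_\ell(\bx)>\lambda\}$, with $\lambda$ independent of $Q$. Let $\bx\in Q_j$ and $\ell_j=\ell(Q_j)$. Then \eqref{eq:K} holds at $\bx$ with a constant $\lesssim\lambda$ for $\ell_j\le r\le R\le\ell$. This is trivial if $R\lesssim r$, and otherwise follows by comparison with balls centred at a point of $Q_j\setminus E$. Consequently
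$$
K^i_\ell\le\max\big(K^i_{\ell_j},C\lambda\widetilde K^i_{\ell_j}\big)\qquad\text{on }Q_j.
$$
For $L<\infty$, let $\alpha_L=\sup_Q\|\min(K^i_{\ell(Q)},L)\|_{p,Q}^p$, which is finite. Lemma~\ref{lem:single} gives $\alpha_L\le C+\alpha_L/2$, with $C$ independent of $L$. Let $L\to\infty$. The last assertion of the theorem follows by taking for $p$ a Meyers exponent.
\end{proof}

\begin{defn}
A point $\bx$ is \emph{regular} for $A$ if
\begin{itemize}
\item[(R1)] $K^1_1(\bx)<\infty$;
\item[(R2)] $\bx$ is an $L_2$ Lebesgue point of $A$, and of $u$ and $\nabla u$ for every $A$-solution $u$ near $\bx$;
\item[(R3)] every vector in $\C^{md}$ equals $\nabla u(\bx)$ for some such $u$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:regular}
Almost every point is regular.
\end{prop}

\begin{proof}
Theorem~\ref{thm:3} gives (R1). For each ball with rational centre and radius, choose a countable $L_2$-dense set of gradients of solutions. Almost every point is an $L_2$ Lebesgue point of $A$ and of all those gradients that are defined near it. At such a point, (R1) extends the Lebesgue property to the gradient of every solution. Poincar\'e's inequality extends it to the solution itself. This is (R2).

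For a dyadic cube $Q$, let $\Phi_Q\xi$ be the $A$-solution in $Q$ with boundary values $l_\xi$. The energy estimate gives $\|\nabla\Phi_Q-I\|_{2,Q}\lesssim\|A-A_Q\|_{2,Q}$, where $A_Q$ is the mean of $A$ over $Q$. So $\sum_{\ell(Q)=2^{-k}}1_Q\nabla\Phi_Q\to I$ in $L_{2,\loc}$, and almost everywhere along a subsequence. Thus for almost every $\bx$, some $\nabla\Phi_Q(\bx)$ is invertible. This is (R3).
\end{proof}

\section{Fundamental solution for $t$-independent coefficients}\label{sec:fund}

From now on $A$ is as in Theorem~\ref{thm:1}. Regularity is invariant under translation in $t$. So for almost every $x\in\R^n$, all points $(t,x)$ are regular for both $A$ and $A^*$. We then call $x$ regular, and give $i$-fields their Lebesgue values at $(t,x)$. Theorem~\ref{thm:3} becomes
\begin{equation}\label{eq:Kp}
\|K^i_\rho\|_{p,\Delta(x_0,\rho)}\lesssim1,\qquad p<p_i(A).
\end{equation}

Let $F$ be an $i$-field in $\Bl(\bx,R)$, where $\bx=(t,x)$. Then $\pd_tF$ is also an $i$-field, and
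\begin{align}
|F(\bx)|+\|F\|_{2,\Bl(\bx,r)}&\lesssim K^i_R(x)\|F\|_{1/2,\Bl(\bx,R)}\qquad(x\text{ regular},\ r\le R/2),\label{eq:F1}\\
R\|\pd_tF\|_{2,\Bl(\bx,R/2)}&\lesssim\|F\|_{1/2,\Bl(\bx,R)},\label{eq:F2}\\
\|F(t,\cdot)\|_{2,\Delta(x,R/2)}&\lesssim\|F\|_{1/2,\Bl(\bx,R)}.\label{eq:F3}
\end{align}
Indeed, \eqref{eq:F1} follows from \eqref{eq:K} and \eqref{eq:half}. Caccioppoli's inequality, applied to difference quotients in $t$, and \eqref{eq:half} give \eqref{eq:F2}. Finally, \eqref{eq:F3} follows from \eqref{eq:F1} and \eqref{eq:Kp}.

Applying \eqref{eq:F1} and \eqref{eq:F3} to differences of translates of $F$ shows that $F$ is continuous in $t$, both at each regular $x$ and with values in $L_{2,\loc}(dx)$. In particular, for each $t\ne0$, the Lebesgue values of $T^ih$ agree almost everywhere with the $L_2$ function $T^i_th$.

\begin{proof}[Proof of Theorem~\ref{thm:1}(i) and (ii)]
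The bound for $K^i$ is contained in \eqref{eq:Kp}. Fix a regular $x$ and $e\in\C^m$ with $|e|=1$. Put $\phi_\epsilon=|\Delta(x,\epsilon)|^{-1}1_{\Delta(x,\epsilon)}e$, and write $T^1_{A^*}\phi_\epsilon=\nabla_{A^*}w_\epsilon$ as in Lemma~\ref{lem:fields}(i). For $s\ne0$,
\begin{equation}\label{eq:dual}
(Nv,\nabla_{A^*}w_\epsilon(s,\cdot))=(T^0_{-s}v,\phi_\epsilon).
\end{equation}
Suppose that $v$ vanishes on $\Delta(x,R)$, and put $\rho=R+|s|$. Then $T^0v$ is a $0$-field in $\Bl((-s,x),\rho/2)$, where its $L_2$ average is $\lesssim\rho^{-n/2}\|v\|_2$. If $\epsilon\le\rho/8$, then \eqref{eq:F3} and \eqref{eq:F1} bound \eqref{eq:dual} by $CK^0_\rho(x)\rho^{-n/2}\|v\|_2$. If $\epsilon>\rho/8$, the same bound follows from \eqref{eq:NT}. Thus, uniformly in $\epsilon$,
\begin{equation}\label{eq:weps}
\int_{|y-x|>R}|\nabla w_\epsilon(s,y)|^2\,dy\lesssim K^0_\rho(x)^2\rho^{-n}.
\end{equation}
Integrating in $s$ bounds the integral of $|\nabla w_\epsilon|^2$ over $\Bl((0,x),2r)\setminus\Bl((0,x),r)$ by $CK^0_r(x)^2r^{1-n}$. Summing over dyadic annuli gives
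$$
\int_{\Bl((0,x),r)}|\nabla w_\epsilon|\lesssim rK^0_r(x).
$$

By (R2) and \eqref{eq:F3}, applied to $T^0v-T^0v(-s,x)$, the right hand side of \eqref{eq:dual} tends to $(T^0v(-s,x),e)$ as $\epsilon\to0$. Hence $\nabla w_\epsilon$ converges weakly on each slice $s\ne0$. By the bounds above, it also converges weakly in $L_{2,\loc}$ away from $(0,x)$, and weakly in $L_{1,\loc}(\R^{1+n})$. The limit is a gradient, which we call $\nabla\Gamma^*_{(0,x)}e$. Since $\divv A^*\nabla w_\epsilon\to\delta_{(0,x)}e$, this defines a fundamental solution, up to a constant. We set $\Gamma^*_{(t,x)}(s,y)=\Gamma^*_{(0,x)}(s-t,y)$, and define $\Gamma$ in the same way from $A^*$.

In the limit, \eqref{eq:weps} gives \eqref{eq:gamma}, and \eqref{eq:dual} gives the case $i=0$ of
\begin{equation}\label{eq:repr}
T^ih(t,x)=\int_{\R^n}k^i(t,x,y)h(y)\,dy\qquad\text{if }x\text{ is regular and }(t,x)\notin\{0\}\times\supp h.
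\end{equation}
The cases $s=t$ in \eqref{eq:gamma} and $t=0$ in \eqref{eq:repr} follow by continuity in the transversal variable. Estimate \eqref{eq:pointwise} follows from \eqref{eq:gamma} and \eqref{eq:F1} for $A^*$.

It remains to prove \eqref{eq:repr} for $i=1$. Let $h$ have compact support. By Lemma~\ref{lem:fields}(iv) and the case $i=0$ for $A^*$, we have for $t\ne0$ that
$$
(Nv,T^1_th)=(T^0_{A^*,-t}v,h)=\int_{\R^n}\big(Nv,\nabla_A\Gamma_{(0,y)}(t,\cdot)h(y)\big)\,dy.
$$
Hence $T^1h=\int\nabla_A\Gamma_{(0,y)}h(y)\,dy$, as a Bochner integral in $L_2(\Bl)$, for any ball $\Bl$ at positive distance from $\{0\}\times\supp h$. The integral converges by \eqref{eq:gamma} and \eqref{eq:Kp} for $A^*$. By \eqref{eq:F1}, evaluation at a regular point of $\Bl$ is a bounded functional on the $1$-fields in $L_2(\Bl)$, so it commutes with the integral. This gives \eqref{eq:repr} for such $h$.

Finally, \eqref{eq:F1} and \eqref{eq:NT} show that $h\mapsto T^1h(t,x)$ is bounded on $L_2(\{|y-x|>\epsilon\})$ if $\epsilon+|t|>0$. So $k^1(t,x,\cdot)$ belongs to this space, and \eqref{eq:repr} extends to all $h$.
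\end{proof}

About the pole, the construction of $\Gamma^*_{(t,x)}$ used only that $K^0_\rho(x)<\infty$ and that all $A$-solutions have $L_2$ Lebesgue points on $\R\times\{x\}$. Under Ros\'en's hypothesis this holds for every $x$, so his theorem is included.

\section{Maximal truncations}\label{sec:max}

We follow Lerner's scheme for sparse domination \cite{Le}. The constants $K^i$ replace kernel bounds, and smoothness in $t$ replaces kernel regularity.

\begin{prop}\label{prop:sparse}
Let $1\le r\le2$, and assume that $T^i_t$ is of weak type $(r,r)$ on $L_2\cap L_r$, uniformly in $t\ne0$. Then $T^i_*$ is bounded on $L_p$ for $r<p<p_i(A)$. If $r=1$, then $T^i_*$ is of weak type $(1,1)$.
\end{prop}

\begin{proof}
We suppress $i$. By Fatou's lemma, $T_{0+}$ is also of weak type $(r,r)$. Kolmogorov's inequality gives
\begin{equation}\label{eq:kolm}
\|T_tg\|_{1/2,\Delta}+\|Tg\|_{1/2,\Bl}\lesssim R^{-n/r}\|g\|_r
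\end{equation}
for all balls $\Delta$ and $\Bl$ of radius $R$, when $t\ne0$ or $t=0+$.

(i) Let $Q$ be a cube of side $\ell$, let $h\in L_2$ be supported in $3Q$, and put $a=\|h\|_{r,3Q}$. Call a regular point $z\in Q$ \emph{good} if
$$
K_\ell(z)\le\lambda,\qquad M_rh(z)\le\lambda a,\qquad M_{1/2}(T_{0+}h)(z)\le\lambda a.
$$
The operator $M_{1/2}$ is bounded on weak $L_r$. Together with \eqref{eq:Kp}, this shows that for a fixed large $\lambda$ the remaining points of $Q$ form a set $E$ with $|E|\le2^{-n-2}|Q|$. We claim that for good $z$,
\begin{equation}\label{eq:cotlar}
\|Th\|_{1/2,\Bl((0,z),R)}\lesssim a\qquad\text{for all }R>0.
\end{equation}
For $R\ge\ell$ this follows from \eqref{eq:kolm}. For $R<\ell$, let $h_0$ be the restriction of $h$ to $\Delta(z,4R)$. For $j\ge1$, let $h_j$ be its restriction to $\Delta(z,2^{j+2}R)\setminus\Delta(z,2^{j+1}R)$. Only those $j$ with $2^jR\lesssim\ell$ occur. For $j\ge1$, $Th_j$ is an $i$-field in $\Bl((0,z),2^{j+1}R)$. So \eqref{eq:K}, \eqref{eq:F2} and \eqref{eq:kolm} give
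$$
\|\pd_tTh_j\|_{2,\Bl((0,z),2R)}\lesssim K_\ell(z)(2^jR)^{-1}M_rh(z)\lesssim(2^jR)^{-1}a.
$$
Thus $\|T_th_j-T_{0+}h_j\|_{1,\Delta(z,R)}\lesssim2^{-j}a$ for $|t|<R$. Now write
$$
T_th=T_{0+}h+T_th_0-T_{0+}h_0+\sum_{j\ge1}(T_th_j-T_{0+}h_j).
$$
Using \eqref{eq:kolm} for $h_0$, we get $\|T_th\|_{1/2,\Delta(z,R)}\lesssim a$ for $0<|t|<R$. This proves \eqref{eq:cotlar}.

(ii) Apply the Calder\'on--Zygmund selection to $E$, and let $\ell_j=\ell(Q_j)$. Fix a regular $x\in Q_j$, a good $z\in Q_j$, $t\in\R$ and $\epsilon>0$. Let $g$ be the restriction of $h$ to the complement of $3Q_j\cup\Delta(x,\epsilon)$. Put $\bx=(t,x)$, $R=\ell_j+\epsilon+|t|$ and $R'=\min(R,\ell)$. Then $Tg$ is an $i$-field in $\Bl(\bx,R/3)$, and
$$
\|Tg\|_{1/2,\Bl(\bx,R'/3)}\lesssim a.
$$
If $R>\ell$, this estimate follows from \eqref{eq:kolm}. If $R\le\ell$, it follows from \eqref{eq:cotlar} and \eqref{eq:kolm}, because $h-g$ is supported in $\Delta(z,CR)$.

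Next, $\|Tg\|_{1/2,\Bl(\bx,\ell_j/3)}\lesssim a$. This is clear if $R'\lesssim\ell_j$, and otherwise follows from \eqref{eq:F1} at $(t,z)$, since $K_\ell(z)\le\lambda$. Applying \eqref{eq:F1} at $\bx$ gives $|Tg(\bx)|\lesssim aK_\ell(x)$. If $x$ itself is good, the same argument with $z=x$, $\ell_j=0$ and no cube removed gives $T_*h(x)\lesssim a$. By \eqref{eq:repr}, we have shown that
$$
T_*h\le CaK_\ell+\sum_j1_{Q_j}T_*(h1_{3Q_j})\qquad\text{almost everywhere on }Q.
$$

(iii) Let $h\in L_2$ have compact support, and iterate (ii), starting from an arbitrarily large cube that contains the support. On that cube we obtain
$$
T_*h\lesssim\sum_{Q\in\mF}a_QK_{\ell(Q)}1_Q,\qquad a_Q=\|h\|_{r,3Q},
$$
where the cubes in $\mF$ have disjoint subsets $E_Q$ with $|E_Q|\ge|Q|/2$. Let $1<p<p_i(A)$, and choose $q$ with $\max(p,2)<q<p_i(A)$. Suppose that $f$ satisfies $a_Q\lesssim f$ on $Q$, for all $Q$ in some subfamily. Then by \eqref{eq:Kp}, summing over this subfamily,
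$$
\sum a_Q\int_QK_{\ell(Q)}|g|\lesssim\sum a_Q\|g\|_{q',Q}|E_Q|\lesssim\int fM_{q'}g\lesssim\|f\|_p\|g\|_{p'}.
$$
Taking $f=M_rh$ proves the $L_p$ bound for $p>r$.

Now let $r=1$ and $\alpha>0$. Outside $\{Mh>\alpha\}$, only cubes with $a_Q\lesssim\alpha$ contribute. For these, take $p=2$ and $f=\min(Mh,\alpha)$. Since $\|f\|_2^2\lesssim\alpha\|h\|_1$, Chebyshev's inequality gives the weak type bound.

It remains to remove the restriction on $h$. For $p$ as above, or $p=r=1$, the estimates \eqref{eq:F1} and \eqref{eq:kolm}, the latter now with $p$ in place of $r$, show that $k(t,x,\cdot)\in L_{p'}(\{|y-x|>\epsilon\})$. So the bounds extend to all $h\in L_p$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(iv)]
Apply Proposition~\ref{prop:sparse} with $r=2$ to $T^{1-i}_{A^*}$. It shows that $T^{1-i}_{A^*,t}$ is uniformly bounded on $L_q$ for $2<q<p_{1-i}(A^*)$. By Lemma~\ref{lem:fields}(iv), $T^i_{A,t}$ is uniformly bounded on $L_r$ for $p_{1-i}(A^*)'<r<2$. A second application of the proposition gives
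\begin{equation}\label{eq:range}
\|T^i_*h\|_p\lesssim\|h\|_p,\qquad p_{1-i}(A^*)'<p<p_i(A).
\end{equation}
This range contains $2$. For $p=2$ only Meyers exponents are needed, so the constant is uniform.
\end{proof}

\section{Principal values and jump relations}\label{sec:pv}

\begin{proof}[Proof of Theorem~\ref{thm:1}(iii)]
We suppress $i$. Consider a regular point that is an $L_2$ Lebesgue point of $h$, and at which Lemma~\ref{lem:avg} holds. We may assume that it is $x=0$. Put $\xi^\pm=T_{0\pm}h(0)$ and $\xi=(\xi^++\xi^-)/2$. By Lemma~\ref{lem:fields}(iii), it suffices to prove that
$$
\lim_{t\to0^\pm}Th(t,0)=\xi^\pm\qquad\text{and}\qquad\lim_{\epsilon\to0}T(h1_{|y|>\epsilon})(0,0)=\xi.
$$
For each vector $\zeta$ there is an $i$-field $\Phi_\zeta$ near the origin with $\Phi_\zeta(0,0)=\zeta$. It is a constant if $i=0$, and is given by (R3) if $i=1$.

For small $\pm t>0$, \eqref{eq:F1} gives
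$$
|Th(t,0)-\Phi_{\xi^\pm}(t,0)|\lesssim K_1(0)\|Th-\Phi_{\xi^\pm}\|_{1,\Bl((t,0),|t|/2)}.
$$
The right hand side tends to $0$ by Lemma~\ref{lem:avg} and (R2). Since $\Phi_{\xi^\pm}(t,0)\to\xi^\pm$, this proves the first limit.

For the second, we blow up. Put $A_\epsilon(x)=A(\epsilon x)$ and $h_\epsilon(x)=h(\epsilon x)1_{|x|<1}$ for $\epsilon\ge0$, so that $A_0$ is constant. For $\epsilon>0$, the function
$$
F_\epsilon(\by):=T(h1_{|y|>\epsilon})(\epsilon\by)=(Th)(\epsilon\by)-(T_{A_\epsilon}h_\epsilon)(\by)
$$
is an $i$-field for $A_\epsilon$ in $\Bl(0,1)$. Let $G=T_{A_0}h_0$. By Lemmas~\ref{lem:avg} and~\ref{lem:strong}, $F_\epsilon$ converges in $L_1(\Bl(0,1))$ to the function $H$ that equals $\xi^\pm-G$ for $\pm t>0$. We have $A_\epsilon\to A_0$ boundedly and locally in measure. Using \eqref{eq:half}, and Caccioppoli's inequality if $i=0$, we can pass to the limit in the equation. Thus $H$ is an $i$-field for $A_0$, and so it is smooth.

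The reflection $x\mapsto-x$ anticommutes with $DB_0$ and $B_0D$, and leaves $h_0$ fixed. Since $b_t(-z)=-b_{-t}(z)$, it follows that $G(-\by)=-G(\by)$. Hence $H(\by)+H(-\by)=\xi^++\xi^-$, and $H(0)=\xi$. For $0<\delta<1$, \eqref{eq:F1} and (R2) now give
\begin{align*}
\limsup_{\epsilon\to0}|F_\epsilon(0)-\xi|&\lesssim K_1(0)\limsup_{\epsilon\to0}\|F_\epsilon-\Phi_\xi(\epsilon\,\cdot)\|_{1,\Bl(0,\delta)}\\
&=K_1(0)\|H-\xi\|_{1,\Bl(0,\delta)}.
\end{align*}
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{The range of exponents}\label{sec:range}

We first show that bounds for the layer potentials force local estimates for solutions.

\begin{prop}\label{prop:converse}
Let $1\le r<2$. If $T^{1-i}_{A^*,t}$ is of weak type $(r,r)$ uniformly in $t\ne0$, then \eqref{eq:RH} holds for $A$ and $i$, with $p=r'$.
\end{prop}

\begin{proof}
Let $u$ be an $A$-solution in $\Bl(0,4)$, and let $\phi\in C_0^\infty(\Delta(0,1))$. Take a real $\chi\in C_0^\infty(\Bl(0,3))$ with $\chi=1$ on $\Bl(0,2)$. If $i=0$, define $w$ by $\nabla_{A^*}w=T^1_{A^*}\phi$. If $i=1$, put $w=T^0_{A^*}\phi$. Consider
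\begin{align*}
I&:=\iint_{t\ne0}\big[(A\nabla(\chi u),\nabla w)-(A\nabla u,\nabla(\chi w))\big]\\
&\phantom{:}=\iint\big[(A(u\otimes\nabla\chi),\nabla w)-(A\nabla u,w\otimes\nabla\chi)\big].
\end{align*}
If $i=0$, Lemma~\ref{lem:fields}(i) gives $I=-(u(0,\cdot),\phi)$. If $i=1$, then $w$ jumps by $\phi_\no$ and its conormal derivative by $-\divv_\ta\phi_\ta$. Green's formula in the two half spaces then gives $I=-(\nabla_Au(0,\cdot),N\phi)$.

The second expression for $I$ involves only the shell $\Omega=\{2<|\bx|<3\}$, and does not change if a constant is added to $w$. Since $w$ is an $A^*$-solution for $|\bx|>1$, the estimates \eqref{eq:kolm} and \eqref{eq:half}, with Caccioppoli's inequality if $i=1$, give $\|\nabla w\|_{L_2(\Omega)}\lesssim\|\phi\|_r$. By Poincar\'e's inequality, $|I|\lesssim\|u\|_{W^1_2(\Omega)}\|\phi\|_r$. Use Caccioppoli's inequality if $i=0$, and subtract a constant from $u$ if $i=1$. We obtain
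$$
\|\nabla^iu(0,\cdot)\|_{r',\Delta(0,1)}\lesssim\|\nabla^iu\|_{2,\Bl(0,4)}.
$$
The hypothesis is invariant under translations and dilations. So integration in $t$ and a covering argument give \eqref{eq:RH}.
\end{proof}

For the reduction to the tangential block we use the following special case of Shen's real variable theorem \cite[Thm.~4.2.3]{Sh}. Let $2<p<q$, $F\in L_2(4\Delta_0)$ and $f\in L_p(4\Delta_0)$. Suppose that for each ball $\Delta\subset2\Delta_0$ of small radius relative to $\Delta_0$, we have $|F|\le|F_\Delta|+|R_\Delta|$ on $2\Delta$, where
$$
\|F_\Delta\|_{2,2\Delta}\lesssim\|f\|_{2,\Delta},\qquad\|R_\Delta\|_{q,2\Delta}\lesssim\|F\|_{2,4\Delta}+\|f\|_{2,\Delta}.
$$
Then $\|F\|_{p,\Delta_0}\lesssim\|F\|_{2,4\Delta_0}+\|f\|_{p,4\Delta_0}$.

\begin{prop}\label{prop:block}
We have $p_i(A)=p_i(A_{\ta\ta})$ for $i=0,1$.
\end{prop}

\begin{proof}
Write $a=A_{\ta\ta}$. An $a$-solution is a $t$-independent $A$-solution, so $p_i(A)\le p_i(a)$.

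Conversely, let $u$ be an $A$-solution in $\Bl(0,200)$ with $\|\nabla^iu\|_{2,\Bl(0,200)}=1$, and put $u'=\pd_tu$. By \eqref{eq:F1} and Caccioppoli's inequality, $|u'(t,x)|\lesssim K^0_1(x)$ in $\Bl(0,100)$. On the slice $t=0$,
$$
\divv_\ta a\nabla_\ta u=-\divv_\ta(A_{\ta\no}u')-(A\nabla u')_\no.
$$
Let $\Delta_0=\Delta(0,1)$, and let $\Delta\subset2\Delta_0$ have radius $\rho\le1$. Let $v$ be the $a$-solution in $4\Delta$ with boundary values $u(0,\cdot)$. The energy estimate, \eqref{eq:F3} and Caccioppoli's inequality give
$$
\|\nabla_\ta(u(0,\cdot)-v)\|_{2,4\Delta}\lesssim\|u'(0,\cdot)\|_{2,4\Delta}+\rho\|\nabla u'(0,\cdot)\|_{2,4\Delta}\lesssim\|K^0_1\|_{2,16\Delta}.
$$
With Poincar\'e's inequality when $i=0$, this yields
$$
\|\nabla^i_\ta(u(0,\cdot)-v)\|_{2,4\Delta}\lesssim\inf_\Delta f_i,\qquad f_i(x):=\sup_{\sigma\le20}\sigma^{1-i}\|K^0_1\|_{2,\Delta(x,\sigma)}.
$$
Also $\|\nabla^i_\ta v\|_{q,2\Delta}\lesssim\|\nabla^i_\ta v\|_{2,4\Delta}$ for $q<p_i(a)$. By Shen's theorem and \eqref{eq:F3},
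\begin{equation}\label{eq:shen}
\|\nabla^i_\ta u(0,\cdot)\|_{p,\Delta_0}\lesssim1+\|f_i\|_{p,4\Delta_0},\qquad2<p<p_i(a).
\end{equation}
All constants are unchanged if $A$ is translated or dilated.

Let $i=0$, and suppose that $p_0(A)<p_0(a)$. By \eqref{eq:Kp}, $K^0_1$ is locally in $L_s$ for all $s<p_0(A)$. The fractional maximal function $f_0$ is then locally in $L_{ns/(n-s)}$ if $2<s<n$, and is bounded if $s\ge n$. So it is locally in $L_p$ for some $p$ with $p_0(A)<p<p_0(a)$, with uniform bounds. Now \eqref{eq:shen}, used on all slices, gives \eqref{eq:RH} for this $p$. This is a contradiction, so $p_0(A)=p_0(a)$.

Let $i=1$ and $2<p<p_1(a)$. Then $p<p_0(a)=p_0(A)$, so \eqref{eq:Kp} bounds both $f_1$ and $u'$ in $L_p$. Thus \eqref{eq:shen} gives \eqref{eq:RH}, and $p_1(A)=p_1(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{prop:block}, condition (c) describes the range in \eqref{eq:range}. So (c) implies (b), and clearly (b) implies (a).

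Assume (a). If $p<2$, then Proposition~\ref{prop:converse}, applied to $A^*$ and $1-i$, and Gehring's lemma give $p'<p_{1-i}(A^*)$. If $p>2$, then $T^{1-i}_{A^*,t}$ is uniformly bounded on $L_{p'}$ by duality, and in the same way $p<p_i(A)$. This proves (c). Theorem~\ref{thm:1}(iii) extends to $L_p$ by (b) and density.

If $T^1_*$ is of weak type $(1,1)$, then Proposition~\ref{prop:converse} with $r=1$ gives Moser's estimate for $A^*$. Conversely, assume that estimate. By Proposition~\ref{prop:sparse}, it suffices to prove that $T^1_t$ is of weak type $(1,1)$ uniformly in $t$. We take $t>0$, the case $t<0$ being symmetric, and argue as Duong and McIntosh \cite{DM}.

Since $K^0_{A^*}$ is bounded, \eqref{eq:gamma}, \eqref{eq:F2} and \eqref{eq:F3} show that $\pd_sk^1(s,\cdot,y)$ has $L_2$ norm $\lesssim R^{-1-n/2}$ on $\{R<|x-y|<2R\}$. Summing over dyadic annuli gives
\begin{equation}\label{eq:horm}
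\int_{|x-y|>R}|\pd_sk^1(s,x,y)|\,dx\lesssim R^{-1}.
\end{equation}
Let $h\in L_1\cap L_2$, and let $Q_j$ be its Calder\'on--Zygmund cubes at height $\alpha$, with sides $\ell_j$. Write $h=g+\sum h_j$, where $h_j=h1_{Q_j}$. Then $\|g\|_2^2\le\alpha\|h\|_1$, $\|h_j\|_1\lesssim\alpha|Q_j|$ and $\sum|Q_j|\le\|h\|_1/\alpha$. Decompose
$$
T^1_th=T^1_tg+\sum_j(T^1_t-T^1_{t+\ell_j})h_j+b_t(DB)\sum_jT^1_{\ell_j}h_j.
$$
The first term has $L_2$ norm $\lesssim(\alpha\|h\|_1)^{1/2}$. By \eqref{eq:horm}, the second has $L_1$ norm $\lesssim\|h\|_1$ outside $\bigcup3Q_j$. For the third, Lemma~\ref{lem:fields}(iv), Moser's estimate, \eqref{eq:solid} and \eqref{eq:NT} give
\begin{align*}
\Big|\Big(Nv,\sum_jT^1_{\ell_j}h_j\Big)\Big|&\le\sum_j\|h_j\|_1\sup_{Q_j}|T^0_{A^*,-\ell_j}v|\\
&\lesssim\alpha\int_{\bigcup Q_j}M(\tN T^0_{A^*}v)\lesssim(\alpha\|h\|_1)^{1/2}\|v\|_2.
\end{align*}
So the third term also has $L_2$ norm $\lesssim(\alpha\|h\|_1)^{1/2}$. By Chebyshev's inequality, $|\{|T^1_th|>\alpha\}|\lesssim\|h\|_1/\alpha$.
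\end{proof}

\end{document}
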